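# Update or wait: a proof from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Uysal-Biyikoglu, Yates, Koksal and Shroff determined how a source should time its updates to minimize an average age penalty, under Markov delays and a bound on the update rate. We give a one-page proof of their result. We construct the policy from two monotone functions of one real variable, and a single inequality compares it with every causal policy. The proof also identifies exactly when the published threshold rule needs a tie-break, and supplies one.

## 1. The problem and previous work

The delays $Y_0,Y_1,\dots\ge0$ form a stationary Markov chain with mean $m\in(0,\infty)$. Write $(Y,Y')$ for a pair distributed as $(Y_0,Y_1)$. After update $i$ is delivered, the source waits a time $Z_i\in[0,M]$, where $0<M<\infty$. A *policy* chooses each $Z_i$ as a measurable function of $Y_0,\dots,Y_i$ and of a random seed independent of the delays.

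The penalty $g:[0,\infty)\to[0,\infty)$ is measurable. Stage $i$ costs $q(Y_i,Z_i,Y_{i+1})$, where

$$q(y,z,y')=\int_y^{y+z+y'}g(x)\,dx,\qquad\text{and we assume}\quad \mathbb E\,q(Y,M,Y')<\infty. \tag{1}$$

For a given policy put

$$C_n=\frac1n\sum_{i<n}\mathbb E\,q(Y_i,Z_i,Y_{i+1}),\qquad \ell_n=\frac1n\sum_{i<n}\mathbb E[Y_i+Z_i].$$

The problem of [1] is to

$$\text{minimize}\quad J=\limsup_n \frac{C_n}{\ell_n}\qquad\text{subject to}\quad \liminf_n \ell_n\ge T. \tag{2}$$

Here $T=1/f_{\max}\ge0$ is the reciprocal of the largest allowed update rate. We assume $T<m+M$, which is weaker than the assumption $T<M$ in [1]. Let $J^*$ be the optimal value.

### The main theorem of [1]

For ergodic chains, Theorems 1–3 of [1] state the following.

1. Some stationary randomized policy is optimal. That is, $Z_i$ is drawn from a fixed distribution depending only on $Y_i$.
2. If $g$ is non-decreasing, some stationary deterministic policy $Z_i=z(Y_i)$ is optimal.
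3. If $g$ is non-decreasing, a nested bisection finds a level $t$ at which the following rule is optimal:

$$z(y)=\sup\{s\in[0,M]:h(y,s)\le t\},\qquad h(y,s)=\mathbb E[g(y+s+Y')\mid Y=y]. \tag{3}$$

We use $\sup\emptyset=0$. Statement 3 needs a correction when there are ties, as Section 3 explains.

### Known proofs

The work [1] generalizes Yates's result [2] for linear penalties and i.i.d. delays. Its proof occupies four appendices and successively reduces the class of policies. I know of no other proof at that generality.

The simplest proof I know of a rate-constrained version with general non-decreasing penalties is due to Sun and Cyr [4], following their unconstrained result [3]. They remove the cap $M$, also treat discrete time, need only one layer of bisection, and resolve ties by randomization. They assume i.i.d. delays and regenerative policies.

Pan et al. [5] extend the i.i.d. theory to unreliable channels. Ari et al. [6] use a Bellman equation to treat finite-state Markov channels and bounded non-monotone penalties, without a rate constraint.

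### What is new

The main contribution is a direct proof at the full generality of [1]. The earlier proofs treat history dependence, the ratio objective and the constraint by separate reductions. Here inequality (4) below handles all three.

| Difficulty | Sun et al. [1] | Sun and Cyr [4], i.i.d. delays | This paper |
|---|---|---|---|
| History-dependent policies | Sufficient statistics, occupation measures, Helly selection | Decomposition into per-sample problems | (4) holds for every policy |
| Ratio objective | Quasi-convexity and a parametric problem | Dinkelbach reduction at the unknown optimal value | Divide (4) by $\ell_n$ |
| Rate constraint | KKT theorem in $L^2$, Gâteaux derivatives | Dual problem, strong duality by a geometric multiplier | Insert $\liminf\ell_n\ge T$ |

The proof takes no derivatives and invokes no duality theorem or dynamic programming. It does not need ergodicity. It also makes statement 1 explicit, since even for non-monotone $g$ a coin toss between two specified waits suffices.

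The ingredients have classical origins. Linearizing a ratio is Dinkelbach's device [7]. Maximizing pointwise and mixing at the critical level is the pattern of the Neyman–Pearson lemma [8], and appears in Beutler and Ross [9] and in [4]. The exchange argument in Step 2 is familiar from Everett [10]. The simplification comes from using these ideas to construct the policy first, which makes the reductions unnecessary.

## 2. The theorem and its proof

Using the transition kernel of the chain, define

$$F(y,z)=\mathbb E[q(y,z,Y')\mid Y=y],\qquad G_t(y,z)=t(y+z)-F(y,z).$$

Thus $G_t$ is the net gain from one stage if time is rewarded at rate $t\in\mathbb R$.

By (1), $F(y,M)<\infty$ outside a null set of states, which we ignore. Since $0\le q(y,z,y')\le q(y,M,y')$, dominated convergence makes $F(y,\cdot)$ continuous on $[0,M]$.

Call a wait *$t$-greedy* at $y$ if it maximizes $G_t(y,\cdot)$ on $[0,M]$. Let $z_t(y)$ be the largest such wait. It is measurable in $y$, because $z_t(y)\ge r$ exactly when the maxima over $[r,M]$ and $[0,M]$ agree, and both are suprema over countable dense sets. Put

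$$\Phi(t)=\mathbb E\max_{0\le z\le M}G_t(Y,z),\qquad L(t)=\mathbb E[Y+z_t(Y)].$$

Both are finite. Write $z_{t-}$ and $L(t-)$ for left limits in $t$.

**Theorem.** *The function $\Phi$ has a unique zero $\beta$, and $\gamma=\min\{t\ge0:L(t)\ge T\}$ exists.*

**(a)** *If $\gamma\le\beta$, the policy $Z_i=z_\beta(Y_i)$ is optimal for (2), and $J^*=\beta$.*

**(b)** *If $\gamma>\beta$, there is $\theta\in[0,1]$ with $\theta L(\gamma)+(1-\theta)L(\gamma-)=T$. It is optimal to wait $z_\gamma(Y_i)$ with probability $\theta$ and $z_{\gamma-}(Y_i)$ otherwise, using independent coin tosses. Moreover $J^*=\gamma-\Phi(\gamma)/T$.*

**(c)** *If $g$ is non-decreasing, then $z_t$ is the threshold rule (3). In case (b), the deterministic rule $\theta z_\gamma+(1-\theta)z_{\gamma-}$ is then optimal too.*

**Proof.**

*Step 1: the inequality.* For any policy, the Markov property gives $\mathbb E\,q(Y_i,Z_i,Y_{i+1})=\mathbb E\,F(Y_i,Z_i)$. Each $Y_i$ has the law of $Y$, so for all $t$ and $n$,

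$$t\ell_n-C_n=\frac1n\sum_{i<n}\mathbb E\,G_t(Y_i,Z_i)\le\Phi(t), \tag{4}$$

with equality if all the waits are $t$-greedy.

*Step 2: the two levels.* For $s<t$ we have $G_t-G_s=(t-s)(y+z)$, so

$$m(t-s)\le\Phi(t)-\Phi(s)\le(m+M)(t-s).$$

Also $\Phi(0)\le0$. Hence $\Phi$ is continuous and strictly increasing, and has a unique zero $\beta\ge0$.

Fix $y$ and suppress it. Adding the inequalities $G_s(z_s)\ge G_s(z_t)$ and $G_t(z_t)\ge G_t(z_s)$ gives $(t-s)(z_t-z_s)\ge0$. So $z_t$ is non-decreasing in $t$.

The one-sided limits $z_{t-}$ and $z_{t+}$ are $t$-greedy, because $G_t(z)$ is continuous in $(t,z)$. Since $z_t$ is the largest $t$-greedy wait, $z_{t+}=z_t$. Finally, $G_t(z_t)\ge G_t(M)$ gives $t(M-z_t)\le F(y,M)$, so $z_t\to M$ as $t\to\infty$.

Thus $L$ is non-decreasing. By bounded convergence it is right-continuous, satisfies $L(t-)=\mathbb E[Y+z_{t-}(Y)]$, and tends to $m+M>T$. So $\gamma$ exists, and

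$$L(\gamma-)\le T\le L(\gamma)\qquad\text{if }\gamma>0. \tag{5}$$

*Step 3: optimality.* Suppose $\gamma\le\beta$. At $t=\beta$, inequality (4) says that $C_n/\ell_n\ge\beta$ for every policy. The rule $z_\beta$ attains equality, and it is feasible because $L(\beta)\ge L(\gamma)\ge T$. This proves (a).

Suppose $\gamma>\beta$. Then $\Phi(\gamma)>0$, and (5) supplies $\theta$ and shows that $T\ge m>0$. By (4), every feasible policy satisfies

$$J\ \ge\ \limsup_n\Big(\gamma-\frac{\Phi(\gamma)}{\ell_n}\Big)\ \ge\ \gamma-\frac{\Phi(\gamma)}{T}.$$

Any policy with $\gamma$-greedy waits and $\ell_n=T$ for all $n$ is feasible and attains equality. The policy in (b) is such a policy. This proves (b).

*Step 4: thresholds.* If $g$ is non-decreasing, so is $h(y,\cdot)$. By Tonelli's theorem,

$$G_t(y,z)=G_t(y,0)+\int_0^z\big(t-h(y,s)\big)\,ds. \tag{6}$$

As $z$ grows, this rises while $h<t$, is constant while $h=t$, and falls once $h>t$. So the $t$-greedy waits form an interval whose right endpoint is (3). In case (b), the rule $\theta z_\gamma+(1-\theta)z_{\gamma-}$ is therefore $\gamma$-greedy. It has $\ell_n=T$, so it is optimal by Step 3. ∎

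Parts (a) and (b) give statement 1, with no monotonicity assumption on $g$. Part (c) gives statement 2 and the threshold form in statement 3. It remains to check that the algorithm of [1] finds the right level.

## 3. The bisection algorithm and ties

In this section and the next, $g$ is non-decreasing and $\nu=\max(\beta,\gamma)$.

Algorithm 1 of [1] has two loops. Given $c\ge0$, the inner loop bisects for the least $t\ge c$ with $L(t)\ge T$, namely $t=\max(c,\gamma)$. Its purpose is to solve

$$f(c)=\min\big\{\mathbb E\,F(Y,z(Y))-c\,\mathbb E[Y+z(Y)]\ :\ \mathbb E[Y+z(Y)]\ge T\big\}$$

over measurable rules $z$ with values in $[0,M]$. The outer loop bisects for the least $c$ with $f(c)\le0$. The algorithm returns $z_t$ at the resulting level. We identify each bisection with its limit as the tolerance tends to zero.

**Corollary.** *The algorithm returns $z_\nu$. This rule is optimal if and only if $\gamma\le\beta$ or $L(\gamma)=T$. In particular, it is optimal if $T\le m$ or if $g$ is strictly increasing. In every remaining case, the interpolation in (c), at the same level $\nu$, is optimal.*

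**Proof.** Let $t=\max(c,\gamma)$. By (4), the objective defining $f(c)$ is at least $(t-c)T-\Phi(t)$ for every feasible rule. If $c\ge\gamma$, the rule $z_c$ attains this bound. If $c<\gamma$, then (5) gives an interpolation of $z_{\gamma-}$ and $z_\gamma$ with $\ell_n=T$, and that rule attains it. This solves the inner problem.

Now $f(c)\le0$ means that some feasible deterministic rule has $J\le c$. By the Theorem, this is equivalent to $c\ge J^*$. So the final level is $\max(J^*,\gamma)$. This equals $\nu$, since $J^*=\beta$ in case (a) and $J^*<\gamma$ in case (b).

In case (a), $z_\nu$ is optimal. In case (b), equality in (4) shows that its value is $\gamma-\Phi(\gamma)/L(\gamma)$, which equals $J^*$ exactly when $L(\gamma)=T$.

If $T\le m$, then $\gamma=0$ and case (a) applies. If $g$ is strictly increasing, then $h(y,\cdot)$ is finite and strictly increasing on $[0,M)$. By (6), greedy waits are then unique. So in case (b) we have $z_{\gamma-}=z_\gamma$, and (5) gives $L(\gamma)=T$. ∎

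**The tie-break is necessary.** Take $Y_i\equiv1$, $M=2$, $T=3/2$ and $g(x)=\lfloor x\rfloor$, which is one of the penalties proposed in [1]. Then $h(1,s)=\lfloor2+s\rfloor$, so at every level rule (3) waits $0$, $1$ or $2$. The first choice is infeasible, and the other two give $J=3/2$ and $J=2$. But waiting $1/2$ is feasible and gives $J=4/3$.

So statement 3 can fail as printed. The Corollary proves it in every case where it is true and repairs it in the others.

As in [4], one layer of bisection is enough. The rule $z_t$ has value $t-\Phi(t)/L(t)$. Hence $t\ge\nu$ exactly when $z_t$ is feasible and its average penalty is at most $t$.

## 4. Further consequences

Nothing above depends on this section. It recovers the other two theorems of [1] and removes two hypotheses.

### Water-filling

Let $g(x)=x$ and let the delays be i.i.d. Then $h(y,s)=y+s+m$. With $b=\nu-m$, the optimal rule is $z_\nu(y)=\min\{(b-y)^+,M\}$.

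Put $W=Y+z_\nu(Y)$. Expanding $q$ gives $J^*=m+\mathbb E[W^2]/(2\,\mathbb E W)$. By the Theorem and Corollary, $J^*\le\nu$ and $\mathbb EW\ge T$, with equality in at least one. Hence $b>0$ and

$$\mathbb EW=\max\Big\{T,\ \frac{\mathbb E[W^2]}{2b}\Big\}.$$

This is the solution in Theorem 4 of [1].

### When zero wait is optimal

Let $T\le m$, and let $J_0=\mathbb E\,q(Y,0,Y')/m$ be the value of never waiting. Then *never waiting is optimal if and only if $h(Y,0+)\ge J_0$ almost surely.*

Indeed $J^*=\beta$, so optimality means $\Phi(J_0)=0$. Since $\mathbb E\,G_{J_0}(Y,0)=0$, this holds exactly when the wait $0$ is almost surely $J_0$-greedy. By (6), that is the stated condition.

For i.i.d. delays and $g(x)=x$, the condition reads $\mathbb E[Y^2]\le2m\operatorname{ess\,inf}Y$, which is Theorem 5 of [1]. A criterion for i.i.d. delays and general monotone penalties appears in [4].

For a correlated example, take $g(x)=x$ and the symmetric chain on $\{0,2\}$ that stays put with probability $p$. Then $J_0=1+2p$, $h(0,0+)=2-2p$ and $h(2,0+)=2+2p$. So zero wait is optimal exactly when the correlation $2p-1$ is at most $-1/2$. This boundary was observed numerically in [1].

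### Removing the cap

Suppose $g$ is unbounded and (1) holds for every finite $M$. Raising $M$ can only raise $\Phi$ and, by (3), $L$. So it can only lower $\nu$, and we may choose $M$ with $g(M)\ge\nu$.

Then $h(y,s)\ge\nu$ for $s\ge M$, so by (6) waiting beyond $M$ cannot increase $G_\nu$. Thus (4) holds at $t=\nu$ for all policies with integrable waits. By Step 3, the policy of the Theorem is optimal among these as well.

### Removing the Markov assumption

Let the delays be any stationary sequence with $0<m<\infty$ that satisfies (1). Extend the sequence to negative times and put $S_i=(Y_i,Y_{i-1},\dots)$. This is a stationary Markov chain.

The proof in Section 2 applies unchanged when $F$ and $h$ are conditioned on $S_i$ instead of $Y_i$. It gives a deterministic rule $z^*(S_i)$ that is optimal even among policies that see the infinite past. Then *the causal policy*

$$Z_i=\mathbb E[z^*(S_i)\mid Y_0,\dots,Y_i]$$

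*is optimal for (2).*

To see this, note that it has the same $\ell_n$ as $z^*$, so it is feasible. By stationarity, its expected cost at stage $i$ is $\mathbb E\,q(Y_0,V_i,Y_1)$, where $V_i=\mathbb E[z^*(S_0)\mid Y_{-i},\dots,Y_0]$. The bounded martingale $V_i$ converges almost surely to $z^*(S_0)$. By (1) and dominated convergence, the stage costs converge to the stage cost of $z^*$. The two policies therefore have the same value.
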